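\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\scf}{\operatorname{scf}}
\newcommand{\MA}{\mathrm{MA}(\aleph_1)}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}%
  \parbox{0.84\textwidth}{#2}\end{equation}}

\begin{document}

\title{Exhausting infinite symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be an infinite set and $S=\Sym(\Omega)$.
Sharpening Bergman's theorem that every Cayley graph of $S$ has finite
diameter, we show that whenever $S$ is the union of a countable chain of
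subsets, some member $W$ of the chain satisfies $W^4=S$.
The exponent $4$ is best possible.
For chains of up to $|\Omega|$ subsets the best exponent is $4$ or $5$.
It is $4$ if $|\Omega|$ is a limit cardinal, it is $5$ if
$|\Omega|=\mu^+=2^\mu$, and for $|\Omega|=\aleph_1$ its value is
independent of ZFC.

Earlier work and the remaining cases are discussed, and an appendix
shows that the exponent $3$ fails in every group with an element of
infinite order.
\end{abstract}

\section{Introduction, notation, and some lemmas on
forests.}\label{S.forests}

Bergman \cite[Theorem~6]{B} proved that if $\Omega$ is an infinite set
and $U$ generates $S=\Sym(\Omega)$ as a monoid, then
$(U\cup\{1\})^n=S$ for some $n$.
No one $n$ serves for all $U$.
His argument, however, gives a statement that is uniform, and in which
the powers of $U\cup\{1\}$ are replaced by arbitrary sets: if $S$ is the
union of a chain of at most $|\Omega|$ subsets, then $W^{17}=S$ for some
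member $W$ of the chain.
We shall find how far $17$ can be lowered.
For countable chains the answer is $4$ (\S\ref{S.directed}).
For chains of length $|\Omega|$ it is $4$ or $5$, according to the
cardinal $|\Omega|$ (\S\ref{S.long}); the results are collected in
Corollary~\ref{C.all}.
This section prepares the equations on which the first upper bounds rest.

We work in ZFC.
Throughout, $\Omega$ is an infinite set, $\kappa=|\Omega|$, and
$S=\Sym(\Omega)$, acting on the right.
A set is {\em small} if its cardinality is $<\kappa$.
We fix a well-ordering of $\Omega$ of type $\kappa$.
For a subset $W$ of a group, $W^n$ is the set of products of $n$ elements
of $W$.
A family of subsets of a group is {\em exhaustive} if its union is the
group, and {\em directed} if any two of its members are contained in a
third.

Let $V$ be the disjoint union of a {\em left} and a {\em right} copy of
$\Omega$, and write $\alpha_L,\alpha_R$ for the two copies of
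$\alpha\in\Omega$.
We identify a partial injection $p$ of $\Omega$ with the set of edges
joining $\alpha_L$ to $(\alpha p)_R$ for $\alpha\in\dom p$.
For a family $c=(c_i)_{i\in I}$ in $S$, let $\Gamma(c)$ be the graph on
$V$ having, for each $i$, the edges of $c_i$, colored $i$.
Loops and pairs of parallel edges count as cycles, and isomorphisms are
required to preserve sides and colors.
If an isomorphism $\Gamma(c)\to\Gamma(a)$ acts as $x$ on the left and as
$y^{-1}$ on the right, then $c_i=x\,a_i\,y$ for all $i$.

Each vertex of $\Gamma(c)$ lies on exactly one edge of each color.
So if the component of a vertex $v$ is a tree, its vertices correspond
bijectively, via paths from $v$, to the finite sequences of colors with no
two consecutive terms equal.
Hence, for families $c$ and $a$ with the same index set,
\stmt{x.trees}{if $v$ and $v'$ are on the same side, and the components
of $v$ in $\Gamma(c)$ and of $v'$ in $\Gamma(a)$ are trees, then some
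isomorphism between these components takes $v$ to $v'$.}
Let us call $c$ {\em free} if $\Gamma(c)$ is a forest with $\kappa$
components.

\begin{lemma}\label{L.free}
Let $1\leq|I|\leq\kappa$.
Then $S$ contains a free family $(a_i)_{i\in I}$, and if $(c_i)_{i\in I}$
is another, there are $x,y\in S$ with $c_i=x\,a_i\,y$ for all $i$.
\end{lemma}
\begin{proof}
Identify $\Omega$ with $F\times\kappa$, where $F$ is the free group on
generators $t_i$ $(i\in I)$, and let $a_i$ multiply the first coordinate
on the right by $t_i$.
A cycle in $\Gamma(a)$ would give a nontrivial reduced word equal to $1$,
and vertices with different second coordinates lie in different
components.
So $a$ is free.
The last assertion follows from~(\ref{x.trees}).
\end{proof}

Our aim is to convert a given family $(g_i)$ into a free one by
multiplying it by suitable elements.
It will be important that the multipliers can be fixed before we know
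which member of a set $X_i$ the element $g_i$ is to be.

\begin{definition}\label{D.sparse}
A family $(X_i)_{i\in I}$ of nonempty subsets of $S$ is {\em sparse} if
for every $i\in I$ and every small set $P\subseteq\Omega\times I$ there
is a $\beta\in\Omega$ such that
\begin{equation}\label{x.sparse}
\beta X_i^{-1}\cap\gamma X_j^{-1}=\varnothing
\quad\text{for all }(\gamma,j)\in P.
\end{equation}
\end{definition}

By adding pairs $(\gamma,i)$ to $P$, we can also make $\beta$ avoid any
given small set.

\begin{lemma}\label{L.z}
Let $1\leq|I|\leq\kappa$, let $(a_i)_{i\in I}$ be free, and let
$(X_i)_{i\in I}$ be sparse.
Then there is a $z\in S$ such that for every choice of elements
$g_i\in X_i$, there are $x,y\in S$ with
\begin{equation}\label{x.five}
g_i=x\,a_i\,y\,a_i^{-1}z\qquad(i\in I).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{L.free} it is enough to find $z$ such that the family
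$c_i=g_iz^{-1}a_i$ is free for every choice of the $g_i$.
We first simplify the graph $\Gamma(c)$, for arbitrary $z$.

Choose a left vertex in each component of $\Gamma(a)$, and call these
vertices, and the corresponding $\kappa$ elements of $\Omega$,
{\em roots}.
If $\alpha$ is not a root, the path from $\alpha_L$ to its root begins
with two edges, say of colors $i(\alpha)$ and $j(\alpha)$, which lead to a
left vertex $\alpha'_L$.
In both $\Gamma(a)$ and $\Gamma(c)$, give the label $(\alpha,i)$ to the
edge of color $i$ with right end $(\alpha a_i)_R$.
Its left end is $\alpha_L$ in $\Gamma(a)$, and $(\alpha zg_i^{-1})_L$ in
$\Gamma(c)$.

Call the labels not of the form $(\alpha,i(\alpha))$ {\em ordinary}.
In $\Gamma(a)$ the edges with ordinary labels are those that lead from a
right vertex toward its root.
So each right vertex lies on exactly one edge with an ordinary label, and
the same is then true in $\Gamma(c)$.
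These edges of $\Gamma(c)$ thus form disjoint stars centered at left
vertices, and contracting them affects neither the existence of cycles
nor the number of components.
The ordinary edge at the right end of $(\alpha,i(\alpha))$ is
$(\alpha',j(\alpha))$.
Hence the contracted graph $\Delta$ has vertex set $\Omega$, and has for
each non-root $\alpha$ one edge, joining
\[
\alpha z\,g_{i(\alpha)}^{-1}\ \text{ (its {\em head})}\qquad\text{to}
\qquad \alpha'z\,g_{j(\alpha)}^{-1}\ \text{ (its {\em tail})}.
\]

We now define $z$ in $\kappa$ stages, keeping a set
$P\subseteq\Omega\times I$ of {\em recorded} pairs.
Each stage defines finitely many values of $z$ and records finitely many
pairs, so that what has been done before any stage is small.
Fix $i_0\in I$.
At stage $\xi$, with $\sigma$ the $\xi$th element of $\Omega$, do the
following.

(a) If $\sigma$ is not yet a value of $z$, let it be the value of $z$ at
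some root where $z$ is not yet defined.

(b) Run through the left vertices $\alpha_L$ on the path in $\Gamma(a)$
from the root to $\sigma_L$, in that order, and define $\alpha z$ wherever
it is undefined.
At a root, use any unused value.
At a non-root $\alpha$, first record $(\alpha'z,j(\alpha))$; then choose an
unused $\beta$ satisfying~(\ref{x.sparse}) with $i=i(\alpha)$; then put
$\alpha z=\beta$ and record $(\beta,i(\alpha))$.

(c) Choose $\beta_\xi$ satisfying~(\ref{x.sparse}) with $i=i_0$, and
record $(\beta_\xi,i_0)$.

The result is a permutation $z$.
Take any $g_i\in X_i$, and order the edges of $\Delta$ by the time at
which $\alpha z$ was defined.
By~(b), the head of an edge differs from its tail and from both ends of
every earlier edge.
A cycle could therefore have no latest edge, so $\Delta$ is a forest.
By~(b) and~(c), the $\kappa$ vertices $\beta_\xi g_{i_0}^{-1}$ are
distinct, and none is the head of an edge.
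A path with $n$ edges has $n$ distinct heads among its $n+1$ vertices, so
it cannot join two of these.
Thus $\Delta$ has $\kappa$ components.
\end{proof}

We shall use three kinds of sparse families.
Call a single set $X$ {\em sparse} if the constant families with value $X$
are so; that is, if $X$ is nonempty and $EX^{-1}X\neq\Omega$ for every
small $E\subseteq\Omega$.

\begin{lemma}\label{L.sparse}
{\rm(i)} Every family of one-element subsets of $S$ is sparse.

{\rm(ii)} Every nonempty small subset of $S$ is sparse.

{\rm(iii)} If $\Omega$ is countable, every sequence $(f_n)_{n<\omega}$ in
$S$ has a subsequence whose terms form a sparse set.
\end{lemma}
\begin{proof}
In~(i) and~(ii), only a small set of elements $\beta$ can
violate~(\ref{x.sparse}).

For~(iii), take $\Omega=\omega$ and put $h_n=f_n^{-1}$.
After passing to a subsequence, we may assume that for each $\alpha$ the
sequence $(\alpha h_n)_n$ is eventually constant or tends to infinity.
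Let $h$ be the partial injection giving the eventual value in the first
case.
We shall choose $\beta_0,\beta_1,\dots$ and $n_0<n_1<\cdots$ so that,
writing $H_m=\{h,h_{n_0},\dots,h_{n_{m-1}}\}$ and ignoring undefined
values of $h$, we have
\begin{equation}\label{x.Hm}
\beta_l>l\quad\text{and}\quad
\beta_lH_m\cap\{0,\dots,l\}H_m=\varnothing
\end{equation}
for all $l<m$.

Suppose this holds for some $m$.
As $H_m$ is a finite set of injective maps, we can choose $\beta_m$ so
that~(\ref{x.Hm}) also holds for $l=m$.
Let $D=\{0,\dots,m,\beta_0,\dots,\beta_m\}$, and take $n_m$ so large that
for each $\alpha\in D$, the point $\alpha h_{n_m}$ either equals $\alpha h$
or lies outside the finite set $DH_m$.
Suppose that $\beta_lh'=\alpha h''$, where $\alpha\leq l\leq m$ and
$h',h''\in H_{m+1}$.
Since $\beta_l\neq\alpha$, the maps $h',h''$ are not both $h_{n_m}$.
So the common value lies in $DH_m$, and if one of the two maps is
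$h_{n_m}$, it can be replaced by $h$.
This contradicts~(\ref{x.Hm}), and the recursion continues.

For $X=\{f_{n_m}:m<\omega\}$ we now have
$\beta_l\notin\{0,\dots,l\}X^{-1}X$ for every $l$.
\end{proof}

\section{Directed families of subsets of
$\Sym(\Omega)$.}\label{S.directed}

We begin with the bound that holds for all families of at most $|\Omega|$
sets.

\begin{theorem}\label{T.five}
If $(W_i)_{i\in I}$ is an exhaustive directed family of subsets of
$S=\Sym(\Omega)$, and $|I|\leq|\Omega|$, then $W_i^5=S$ for some $i$.
\end{theorem}
\begin{proof}
Suppose not, and let $(a_i)_{i\in I}$ be free.
For each $i$ choose $i'$ with $W_{i'}\supseteq W_i\cup\{a_i,a_i^{-1}\}$,
and choose $g_i\in S-W_{i'}^5$.
Lemmas~\ref{L.z} and~\ref{L.sparse}(i) give $x,y,z$
satisfying~(\ref{x.five}).
Some $W_i$ contains these three elements, and for that $i$ we get
$g_i\in W_{i'}^5$, a contradiction.
\end{proof}

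To save one more factor, we fix $z$ first, and treat $a_i^{-1}z$ as a
single element.

\begin{theorem}\label{T.four}
If $(W_i)_{i\in I}$ is an exhaustive directed family of subsets of
$S=\Sym(\Omega)$, and $I$ is countable or $|I|<|\Omega|$, then $W_i^4=S$
for some $i$.
\end{theorem}
\begin{proof}
Suppose not, and choose $f_i\in S-W_i^4$ for each $i$.
There is a sparse set $X$ contained in none of the sets $W_i^4$.
Indeed, if $\Omega$ is uncountable, then $I$ is small, and
$X=\{f_i:i\in I\}$ will do, by Lemma~\ref{L.sparse}(ii).
If $\Omega$ is countable, then so is $I$.
In this case choose $W_{i_0}\subseteq W_{i_1}\subseteq\cdots$ so that every
$W_i$ is contained in some term, and apply Lemma~\ref{L.sparse}(iii) to
the sequence $(f_{i_n})$.

Let $(a_i)_{i\in I}$ be free, take $z$ as in Lemma~\ref{L.z} with all
$X_i=X$, and put $b_i=a_i^{-1}z$.
For each $i$ choose $i'$ with $W_{i'}\supseteq W_i\cup\{a_i,b_i\}$, and
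then choose $g_i\in X-W_{i'}^4$.
There are $x,y$ with $g_i=x\,a_i\,y\,b_i$ for all $i$.
Taking $i$ with $x,y\in W_i$, we get $g_i\in W_{i'}^4$, a contradiction.
\end{proof}

Bergman's theorem is recovered by taking $W_n=(U\cup\{1\})^n$.
More generally, for {\em any} function $L:S\to\omega$, subadditive or not,
there is an $n$ such that every permutation of $\Omega$ is a product of
four permutations $w$ with $L(w)\leq n$.

Neither exponent can be lowered.
For Theorem~\ref{T.four} this is shown by the next lemma, which applies to
$S$ for every infinite $\Omega$.

\begin{lemma}[proved in \S\ref{S.cubes}]\label{L.three}
If a group $G$ has an element of infinite order, then $G$ is the union of
a chain of subsets $W_0\subseteq W_1\subseteq\cdots$, each closed under
inverses, such that $W_n^3\neq G$ for all $n$.
\end{lemma}

For Theorem~\ref{T.five} there is an explicit example.

\begin{lemma}\label{L.traces}
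Suppose that $\kappa^\mu=\kappa$, where $\mu$ is an infinite cardinal.
Then $S$ can be partitioned into at most $\kappa$ classes so that no union
$W$ of at most $\mu$ classes satisfies $W^4=S$.
\end{lemma}
\begin{proof}
Note that $\mu<\kappa$.
Fix $T\subseteq\Omega$ of cardinality $\mu$, and classify the elements
$w\in S$ by the pair of restrictions $(w|_T,\,w^{-1}|_T)$.
There are at most $\kappa^\mu=\kappa$ classes.

Let $W$ be a nonempty union of at most $\mu$ classes, and list the
quadruples of classes contained in $W$, with repetitions allowed, in type
$\mu$.
At step $\nu<\mu$, let $w_1,\dots,w_4$ represent the $\nu$th quadruple.
Choose $\tau_\nu\in T$ and then $\tau'_\nu\in T$ so that
$\alpha_\nu=\tau_\nu w_1^{-1}$ differs from all earlier $\alpha$'s,
$\beta_\nu=\tau'_\nu w_4$ differs from all earlier $\beta$'s, and
\begin{equation}\label{x.clash}
\tau_\nu w_2\neq\tau'_\nu w_3^{-1}.
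\end{equation}
Each choice has to avoid fewer than $\mu$ points.
Note that $\alpha_\nu$, $\beta_\nu$ and both sides of~(\ref{x.clash}) are
independent of the representatives used.

Since $\mu<\kappa$, some $g\in S$ satisfies $\alpha_\nu g=\beta_\nu$ for
all $\nu$.
If $g=w_1w_2w_3w_4$ with factors from the $\nu$th quadruple, then
$\alpha_\nu w_1w_2=\beta_\nu w_4^{-1}w_3^{-1}$, contrary
to~(\ref{x.clash}).
So $g\notin W^4$.
\end{proof}

Taking finite unions of these classes, we see that the exponent $5$ in
Theorem~\ref{T.five} is best possible whenever $\kappa^{\aleph_0}=\kappa$;
for instance, when $\Omega=\mathbb R$.
If $\kappa=\mu^+=2^\mu$, we can list the classes in type at most $\kappa$
and take unions of initial segments of cardinality $\leq\mu$.
Hence
\stmt{x.GCH}{if $\kappa=\mu^+=2^\mu$ for an infinite cardinal $\mu$, then
$S$ has an exhaustive chain of at most $\kappa$ subsets $W$, none
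satisfying $W^4=S$.}

\section{Chains of length $|\Omega|$.}\label{S.long}

We shall show that chains like those in~(\ref{x.GCH}) do not exist for
limit cardinals, and need not exist for $\aleph_1$.
The case not covered by Theorem~\ref{T.four} is that of a regular
uncountable $\kappa$, and we assume $\kappa$ to be such through
Lemma~\ref{L.copy}.
The plan is again to solve $g_j=x\,a_j\,y\,b_j$.
This time $a_j$ and $b_j$ will be drawn from fixed members of the chain,
and will be prescribed on small sets so as to make two graphs have the
same cycles.

In this section a {\em partition} means a partition of $V$ into small
pieces.
By our assumption on $\kappa$, the {\em join} (finest common coarsening)
of a small family of partitions is again a partition.
A set $D$ of edges is {\em acyclic modulo} a partition $\Pi$ if it forms no
cycle when each piece of $\Pi$ is collapsed to a point.
We shall use the following fact.
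\stmt{x.contract}{Let $\Pi'$ be coarser than $\Pi$, let $D$ be acyclic
modulo $\Pi'$, and let $E$ be acyclic modulo $\Pi$, with each edge of $E$
inside a piece of $\Pi'$.
Then $D\cup E$ is acyclic modulo $\Pi$.}
Indeed, a cycle modulo $\Pi$ would have to use an edge of $D$, and its
edges from $D$ would then form a closed trail modulo $\Pi'$.

\begin{definition}\label{D.stem}
A small partial injection $p$ is a {\em stem} of $W\subseteq S$ if for
every partition $\Pi$ there is a $w\in W$ extending $p$ such that $w-p$ is
acyclic modulo $\Pi$.
A {\em reserve} for this stem is a set $R\subseteq\Omega-\ran p$, with
$|R|=|p|$, such that $p\cup q$ is a stem of $W$ for every partial injection
$q$ with $\dom q\cap\dom p=\varnothing$ and $\ran q\subseteq R$.
\end{definition}

If $p$ is a stem of $W$ and $g\in S$, then the composite $gp$ is a stem of
$gW$, as one sees by permuting the left vertices.
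The next lemma takes the place of the diagonal argument that produces a
full moiety in \cite{MN} and \cite[Lemma~4]{B}.

\begin{lemma}\label{L.stem}
If $S=\bigcup_{i<\kappa}W_i$, and $s$ is a small partial injection, then
some $W_i$ has an infinite stem $p\supseteq s$ with a reserve.
\end{lemma}
\begin{proof}
We may assume $s$ infinite.
Call $(p,\Pi)$ a {\em condition} if $p\supseteq s$ is a small partial
injection, $\Pi$ is a partition, and each edge of $p$ lies inside a piece
of $\Pi$.
A condition $(p',\Pi')$ {\em extends} $(p,\Pi)$ if $p'\supseteq p$, the set
$p'-p$ is acyclic modulo $\Pi$, and $\Pi'$ is coarser than $\Pi$.
Let $[p,\Pi]$ be the set of $w\in S$ such that $w\supseteq p$ and $w-p$ is
acyclic modulo $\Pi$.
By~(\ref{x.contract}), extension is transitive.
Note also that if $p'\supseteq p$ is a small partial injection with $p'-p$
acyclic modulo $\Pi$, then $(p,\Pi)$ has an extension $(p',\Pi')$, and
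$\Pi'$ can be taken coarser than any given partition.

We claim that there are an index $i$ and a condition $(t,\Pi)$ such that
$W_i$ meets $[p',\Pi']$ for every extension $(p',\Pi')$ of $(t,\Pi)$.
If not, we construct conditions $(p_i,\Pi_i)$ $(i<\kappa)$, each extending
the earlier ones, as follows.
At stage $i>0$, start from the union of the earlier partial injections and
the join of the earlier partitions.
Since cycles are finite, this is a condition extending all the earlier
ones.
At stage $0$, start from any condition.
Extend at most twice, each time by one edge joining distinct pieces, so
as to put the $i$th element of $\Omega$ in the domain and the range.
Then extend to $(p_i,\Pi_i)$ with $W_i\cap[p_i,\Pi_i]=\varnothing$.
The union of the $p_i$ is a permutation lying in every $[p_i,\Pi_i]$, and
so in no $W_i$.
This contradiction proves the claim.
It follows that
\stmt{x.stems}{every small partial injection $p'\supseteq t$ with $p'-t$
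acyclic modulo $\Pi$ is a stem of $W_i$.}

It remains to provide a reserve.
Call a piece of $\Pi$ {\em fresh} if it contains a right vertex and
contains no end of an edge of $t$.
There are $\kappa$ fresh pieces.
Choose pairwise disjoint small families
$\mathcal P_0,\mathcal P_1,\dots$ of them, where $|\mathcal P_0|=|t|$, and
$\mathcal P_{n+1}$ consists of two pieces $P_v,Q_v$ for each left vertex
$v$ in a member of $\mathcal P_n$, all these pieces being distinct.
Let $D$ consist of one edge from each such $v$ (for every $n$) to a right
vertex of $P_v$, and put $p=t\cup D$.
Let $R$ be given by one right vertex from each $Q_v$ and one from each
member of $\mathcal P_0$.
Then $p$ is a small partial injection, $R$ is disjoint from $\ran p$, and
$|R|=|t|+|D|=|p|$.

Let $q$ be as in Definition~\ref{D.stem}.
Direct the edges of $D\cup q$ from left to right, and collapse the pieces
of $\Pi$.
No piece receives two edges, so any cycle would be a directed cycle.
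Give the members of $\mathcal P_n$ level $n$, and all remaining pieces
level $-1$.
Edges of $D$ raise the level.
So do edges of $q$, since every left vertex of level $\geq0$ is in the
domain of $p$.
So there is no cycle, and $p\cup q$ is a stem of $W_i$
by~(\ref{x.stems}).
\end{proof}

\begin{lemma}\label{L.copy}
Let $p$ be an infinite stem of $W\subseteq S$, with a reserve $R$.
For each $j<\kappa$ let $r_j$ be a stem of a set $C_j\subseteq S$, and
suppose that both $r=\bigcap_j r_j$ and $R'=\bigcup_j\ran r_j$ have
cardinality $|p|$.
Then there are $x,y\in S$ such that $xWy$ meets every $C_j$.
\end{lemma}
\begin{proof}
We shall choose $c_j\in C_j$ and $a_j\in W$, together with an increasing
sequence of bijections $\varphi_j:F_j\to F'_j$ between small subsets of
$V$.
Write $\Gamma_j=\Gamma((c_k)_{k<j})$ and
$\Gamma'_j=\Gamma((a_k)_{k<j})$; the components of these graphs are small.
We require that
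\stmt{x.inv}{$F_j$ is a union of components of $\Gamma_j$ and contains all
cycles of $\Gamma_j$; the same holds for $F'_j$ and $\Gamma'_j$; and
$\varphi_j$ is an isomorphism between the subgraphs on $F_j$ and $F'_j$.}

Let $F_0$ consist of the left copy of $\dom r$ and the right copy of $R'$.
Choose $\varphi_0$ to carry the edges of $r$ onto the edges of $p$, and to
carry the right copy of $R'-\ran r$ into that of $R$.
At limit stages take unions.
This preserves~(\ref{x.inv}), since a cycle uses only finitely many colors.

Suppose $\varphi_j$ is given.
All components outside $F_j$ and $F'_j$ are trees.
Using~(\ref{x.trees}) to add one pair of components at a time, enlarge
$\varphi_j$ to a map $\varphi:F\to F'$ between small sets, still
satisfying~(\ref{x.inv}), such that $F$ contains the left copy of
$\dom r_j$, and both $F$ and $F'$ contain both copies of the $j$th element
of $\Omega$.
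The edges of $r_j$ now lie inside $F$.
By the choice of $\varphi_0$, their image under $\varphi$ has the form
$p\cup q$, where $\dom q\cap\dom p=\varnothing$ and $\ran q\subseteq R$.
So this image is a stem of $W$.

Consider the partition whose pieces are $F$ and the components of
$\Gamma_j$ outside $F$.
Choose $c_j\in C_j$ extending $r_j$, with $c_j-r_j$ acyclic modulo this
partition.
Choose $a_j\in W$ extending $p\cup q$ in the same way, using $F'$ and
$\Gamma'_j$.

In $\Gamma_{j+1}$ the edges of color $j$ inside $F$ are precisely those of
$r_j$, and if we delete the edges inside $F$ and collapse $F$ to a point,
we get a forest.
Hence all cycles of $\Gamma_{j+1}$ lie in $F$.
Moreover, if $F_{j+1}$ is the union of the components of $\Gamma_{j+1}$
that meet $F$, then the vertices of $F_{j+1}-F$ correspond bijectively, via
paths from $F$, to the pairs $(v,\pi)$ of the following sort: $v$ is a
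vertex of $F$ on no edge of $r_j$, and $\pi$ is a finite sequence of colors
$\leq j$, beginning with $j$, with no two consecutive terms equal.
The corresponding set $F'_{j+1}$ has the same description, with $F'$ and
$p\cup q$ in place of $F$ and $r_j$.
Both sets are small, and sending $(v,\pi)$ to $(v\varphi,\pi)$ extends
$\varphi$ to a map $\varphi_{j+1}$ satisfying~(\ref{x.inv}).

The union of the $\varphi_j$ is an isomorphism from
$\Gamma((c_j)_{j<\kappa})$ onto $\Gamma((a_j)_{j<\kappa})$.
It gives $x,y\in S$ with $c_j=x\,a_j\,y$ for all $j$.
\end{proof}

Write $\MA$ for Martin's Axiom for $\aleph_1$ dense sets.
We shall need two of its standard consequences (see \cite[\S7]{Bl}).
\stmt{x.cov}{A nonempty Polish space is not the union of $\aleph_1$ meager
sets.}
\stmt{x.p}{If $E_j$ $(j<\omega_1)$ are subsets of a countable set, and
every finite intersection of them is infinite, then some infinite set is
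contained in $E_j$ for uncountably many $j$.}
The usual form of the latter gives an infinite set $E$ such that every
$E-E_j$ is finite.
To get~(\ref{x.p}), remove from $E$ a finite set that equals $E-E_j$ for
uncountably many $j$.

\begin{theorem}\label{T.long}
Suppose that $|\Omega|$ is a limit cardinal, or that $|\Omega|=\aleph_1$
and $\MA$ holds.
Then every exhaustive chain of at most $|\Omega|$ subsets of
$S=\Sym(\Omega)$ has a member $W$ with $W^4=S$.
\end{theorem}
\begin{proof}
Pass to a cofinal well-ordered subchain of least possible order type.
By Theorem~\ref{T.four}, we may assume that $\kappa$ is regular and
uncountable and that the chain is an increasing sequence
$(W_j)_{j<\kappa}$.
Replacing $W_j$ by $W_j\cap W_j^{-1}$, we may assume each $W_j$ closed
under inverses.
Suppose that $g_j\in S-W_j^4$ for all $j$.

By Lemma~\ref{L.stem}, some $W_i$ has an infinite stem $p$ with a reserve
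$R$.
Put $T=\dom p$ and $\theta=|p|$.
It will be enough to show that
\stmt{x.goal}{for some $\delta<\kappa$ and some $J\subseteq\kappa$ of
cardinality $\kappa$, there are stems $p_j$ $(j\in J)$ of $W_\delta$ such
that $|\bigcap_{j\in J}g_jp_j|\geq\theta$ and
$|\bigcup_{j\in J}\ran p_j|\leq\theta$.}
For both cardinalities must then equal $\theta$, and Lemma~\ref{L.copy}
applies to $W_i$ and the stems $g_jp_j$ of the sets $g_jW_\delta$.
It gives $x,y$ such that $g_j\in xW_i\,yW_\delta^{-1}$ for all $j\in J$.
If $j\in J$ is so large that $j\geq i,\delta$ and $x,y\in W_j$, we get
$g_j\in W_j^4$, a contradiction.

Suppose first that
\stmt{x.away}{there are $A\subseteq\Omega$ of cardinality $\theta$ and
$J\subseteq\kappa$ of cardinality $\kappa$ such that
$Ag_j\cap T=\varnothing$ for all $j\in J$.}
Fix a bijection $r:A\to R$.
Since $R$ is a reserve, $p_j=p\cup g_j^{-1}r$ is a stem of $W_i$ for each
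$j\in J$.
Its range is $\ran p\cup R$, and $g_jp_j\supseteq r$.
So~(\ref{x.goal}) holds.

If $\kappa$ is a limit cardinal, take $\theta^+$ disjoint subsets of
$\Omega$, each of cardinality $\theta$.
Each set $Tg_j^{-1}$ misses one of them.
Since $\theta^+<\kappa$ and $\kappa$ is regular, the same one is missed for
$\kappa$ values of $j$.
Thus~(\ref{x.away}) holds, and we are done in this case.

Now let $\Omega=\omega_1$, so that $\theta=\aleph_0$, and assume $\MA$.
Fix a nonprincipal ultrafilter on $\omega\subseteq\Omega$.
For each $j$ it contains one of the sets $\omega\cap Tg_j^{-1}$ and
$\omega-Tg_j^{-1}$, and the same alternative occurs for uncountably many
$j$.
By~(\ref{x.p}), either~(\ref{x.away}) holds, or there are an infinite
$A\subseteq\omega$ and an uncountable $J_0\subseteq\omega_1$ with
$Ag_j\subseteq T$ for all $j\in J_0$.
We may assume the latter.

For each $s\in\Sym(T)$, Lemma~\ref{L.stem} gives an ordinal
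$\delta(s)<\omega_1$ and a stem $\bar s\supseteq s$ of $W_{\delta(s)}$.
Increasing $\delta(s)$, we may assume that $\ran\bar s\subseteq\delta(s)$.
By~(\ref{x.cov}), for some $\delta$ the set $Z=\{s:\delta(s)=\delta\}$ is
nonmeager in the Polish space $\Sym(T)$.

If $j\in J_0$ and $E$ is an infinite partial injection from $A$ to $T$,
then $g_j^{-1}E$ is an infinite partial injection of $T$.
The elements of $\Sym(T)$ that agree with it at infinitely many points
form a dense $G_\delta$ set.
Since each $j\in J_0$ has only countably many predecessors, we can
therefore choose $s_j\in Z$, by recursion on $j\in J_0$, so that the sets
$E_j=(g_js_j)|_A\subseteq A\times T$ have all their finite intersections
infinite.
By~(\ref{x.p}), there is an uncountable $J\subseteq J_0$ such that
$\bigcap_{j\in J}E_j$ is infinite.
The stems $p_j=\bar s_j$ have ranges in the countable set $\delta$, and
$g_jp_j\supseteq E_j$.
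So~(\ref{x.goal}) holds.
\end{proof}

Combining Theorems~\ref{T.five}, \ref{T.four} and~\ref{T.long} with
Lemma~\ref{L.three} and~(\ref{x.GCH}), we obtain

\begin{corollary}\label{C.all}
For every infinite set $\Omega$, the least $n$ such that every countable
exhaustive chain of subsets of $S=\Sym(\Omega)$ has a member $W$ with
$W^n=S$ is $4$.
Let $n(\Omega)$ be the corresponding least integer for chains of at most
$|\Omega|$ subsets.
Then $n(\Omega)$ is $4$ or $5$, and

{\rm(i)} $n(\Omega)=4$ if $|\Omega|$ is a limit cardinal
{\rm(}including $\aleph_0${\rm)};

{\rm(ii)} $n(\Omega)=5$ if $|\Omega|=\mu^+=2^\mu$ for an infinite cardinal
$\mu$;

{\rm(iii)} $n(\omega_1)=5$ under the Continuum Hypothesis, while
$n(\omega_1)=4$ under $\MA$.

\noindent
In particular, under the Generalized Continuum Hypothesis, $n(\Omega)=5$
if and only if $|\Omega|$ is a successor cardinal; and if ZFC is
consistent, it does not decide the value of $n(\omega_1)$.\qed
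\end{corollary}

\section{Remarks, earlier work, and questions.}\label{S.remarks}

That $\Sym(\Omega)$ is not the union of a chain of at most $|\Omega|$
proper sub{\em groups} is due to Macpherson and Neumann
\cite[Theorem~1.1]{MN}.
The exponent $17$ for chains of subsets comes from Lemmas~3 and~4 of
\cite{B}, applied to the sets $W_i\cap W_i^{-1}$ as in the proof of
Theorem~6 there.

A group $G$ in which every countable exhaustive chain of subsets has a
member $W$ with $W^n=G$ is often called {\em $n$-Bergman}.
Uniform bounds of this kind were studied by Miller \cite{M} for full
groups, by Kechris and Rosendal \cite{KR} for oligomorphic groups with
ample generics, and by Ricard and Rosendal \cite{RR} for the unitary group.
In this language, every infinite symmetric group is $4$-Bergman and none is
$3$-Bergman.
We know of no earlier bound for these groups as low as $5$.

Directed families were considered recently by Schneider \cite{Sch}, who
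gives a different proof of a uniform bound for $\Sym(\Omega)$ in
Theorem~6.8 of that paper.
He defines $\scf_n(G)$ to be the least cardinality of an exhaustive
directed family of subsets of $G$ with no member satisfying $W^n=G$.
The results of \S\ref{S.directed} say that
\[
\scf_3(S)=\aleph_0,\qquad \scf_4(S)\geq\max(\kappa,\aleph_1),\qquad
\scf_5(S)>\kappa,
\]
and that $\scf_4(S)=\kappa$ when $\kappa^{\aleph_0}=\kappa$.

Our methods also have antecedents.
Galvin \cite{G} found fixed words in two letters that represent any given
sequence of permutations at suitable values of the letters.
Equation~(\ref{x.five}) is a result of that type, for families of
$|\Omega|$ permutations, with three unknowns that each occur once.
The idea of proving boundedness by solving for a whole sequence of supposed
counterexamples at once appears in Cornulier \cite[Theorem~3.1]{C}, who
notes that Kh\'elif obtained that theorem independently; see also
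\cite{MMR}.
The proof of Lemma~\ref{L.stem} is a Baire category argument, and that of
Lemma~\ref{L.copy} is in the spirit of the constructions with generic
sequences of automorphisms in \cite{HHLS} and \cite{KR}.

Equation~(\ref{x.five}) gives information on coverings that are not
directed as well.
If $S=\bigcup_{i\in I}U_i$ with $|I|\leq\kappa$, then
\[
S=U_i\,a\,U_j\,a^{-1}U_k
\]
for some $i,j,k\in I$ and $a\in S$.
Otherwise, take a free family indexed by $I^3$, choose $g_{ijk}$ outside
$U_i\,a_{ijk}U_j\,a_{ijk}^{-1}U_k$, and solve~(\ref{x.five}).
The triple with $x\in U_i$, $y\in U_j$, $z\in U_k$ gives a contradiction.

Corollary~\ref{C.all} leaves the choice between $4$ and $5$ open only when
$|\Omega|=\mu^+<2^\mu$.
Of these cases we have settled just one, that of $\aleph_1$ under $\MA$.

\begin{question}
Is it consistent that $n(\omega_2)=4$?
Can one prove in ZFC that $n(\Omega)=5$ for some $\Omega$?
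\end{question}

By part~(ii) of the corollary, a model in which $n(\Omega)$ is always $4$
would have to satisfy $2^\mu>\mu^+$ for every infinite $\mu$.
For directed families, on the other hand, we saw that ZFC proves the
exponent $5$ to be needed for some $\Omega$.

\section{Appendix: Chains in which no member has cube equal to the
group.}\label{S.cubes}

Let $g$ be an element of infinite order in a group $G$, and put
$H=\langle g\rangle$.
If $H\leq K\leq G$, call a function $\ell:K\to\omega$ {\em good} if for all
$x,y,z\in K$ and $n\in\mathbb Z$,
\begin{equation}\label{x.good}
xyz=g^n\quad\text{implies}\quad
|n|\leq\max(\ell(x),\ell(y),\ell(z)).
\end{equation}
If $\ell$ is a good function on $G$, then the sets
$W_n=\{x:\ell(x)\leq n,\ \ell(x^{-1})\leq n\}$ form an exhaustive chain with
$g^{n+1}\notin W_n^3$.
So Lemma~\ref{L.three} follows from

\begin{lemma}
For every group $G$ and every $g\in G$ of infinite order, there is a good
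function on $G$.
\end{lemma}
\begin{proof}
We use induction on $\lambda=|G|$.
If $G=\{x_0,x_1,\dots\}$ is countable, let $\ell(x_m)$ be the largest $|n|$
such that $g^n\in\{x_0,\dots,x_m\}^3$, or $0$ if there is no such $n$.

Let $\lambda$ be uncountable, and write $G=\{x_\xi:\xi<\lambda\}$.
For each integer $m$ and each conjugate $k$ of $g^m$, fix an element
$t(m,k)$ conjugating $g^m$ to $k$.
Let $G_\xi$ be the least subgroup that contains $g$ and all $x_\eta$
$(\eta<\xi)$, and contains each $t(m,k)$ whenever it contains $k$.
These subgroups form a continuous chain with union $G$, and each has
cardinality $<\lambda$.
By induction, each $G_\xi$ has a good function $\ell_\xi$.
We shall define a good function $\ell$ on $G$ by starting from $\ell_0$ and
extending along the chain.
Limit stages cause no difficulty, so suppose $\ell$ is defined and good on
$K=G_\xi$.

We first construct a map $\rho:G\to K$ which is the identity on $K$ and
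satisfies
\begin{equation}\label{x.rho}
\rho(hxk)=h\,\rho(x)\,k\qquad(h\in H,\ x\in G,\ k\in K).
\end{equation}
Choose a representative $t$ of each double coset $HtK$ other than $K$.
The subgroup $H\cap tKt^{-1}$ is generated by some $g^m$, and
$t^{-1}g^mt\in K$.
By the definition of $G_\xi$, there is a $u\in K$ with
$u^{-1}g^mu=t^{-1}g^mt$.
Put $\rho(htk)=huk$.
This is well defined: if $htk=h_1tk_1$, then $h_1^{-1}h$ is a power of
$g^m$, so that
\[
u^{-1}h_1^{-1}hu=t^{-1}h_1^{-1}ht=k_1k^{-1},
\]
whence $huk=h_1uk_1$.
Clearly~(\ref{x.rho}) holds.
The map $\sigma(x)=\rho(x^{-1})^{-1}$ is also the identity on $K$, and
satisfies $\sigma(kxh)=k\,\sigma(x)\,h$.

For $x\in G_{\xi+1}-K$, define
\[
\ell(x)=\max\bigl(\ell_{\xi+1}(x),\ \ell(\rho(x)),\ \ell(\sigma(x))\bigr).
\]
Then neither $\rho$ nor $\sigma$ increases $\ell$ on $G_{\xi+1}$.
Suppose $xyz=h=g^n$, with $x,y,z\in G_{\xi+1}$.
If none of the three factors lies in $K$, then~(\ref{x.good}) holds because
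$\ell_{\xi+1}$ is good.
Otherwise we proceed as follows.

If $x\in K$, apply $\sigma$ to $y=(x^{-1}h)z^{-1}$, getting
$x\,\sigma(y)\,\rho(z)=h$.

If $y\in K$, apply $\rho$ to $x=hz^{-1}y^{-1}$, getting
$\rho(x)\,y\,\sigma(z)=h$.

If $z\in K$, apply $\sigma$ to $x=(hz^{-1})y^{-1}$, getting
$\sigma(x)\,\rho(y)\,z=h$.

\noindent
In each case $g^n$ is a product of three elements of $K$, on which the
values of $\ell$ are at most $\ell(x)$, $\ell(y)$ and $\ell(z)$
respectively.
Since $\ell$ is good on $K$, we again have~(\ref{x.good}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. M. Bergman,
{\em Generating infinite symmetric groups},
Bull. London Math. Soc. {\bf 38} (2006), 429--440; arXiv:math/0401304.

\bibitem{Bl} A. Blass,
{\em Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{C} Y. de Cornulier,
{\em Strongly bounded groups and infinite powers of finite groups},
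Comm. Algebra {\bf 34} (2006), 2337--2345.

\bibitem{G} F. Galvin,
{\em Generating countable sets of permutations},
J. London Math. Soc. (2) {\bf 51} (1995), 230--242.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah,
{\em The small index property for $\omega$-stable $\omega$-categorical
structures and for the random graph},
J. London Math. Soc. (2) {\bf 48} (1993), 204--218.

\bibitem{KR} A. S. Kechris and C. Rosendal,
{\em Turbulence, amalgamation, and generic automorphisms of homogeneous
structures},
Proc. London Math. Soc. (3) {\bf 94} (2007), 302--350.

\bibitem{MN} H. D. Macpherson and P. M. Neumann,
{\em Subgroups of infinite symmetric groups},
J. London Math. Soc. (2) {\bf 42} (1990), 64--84.

\bibitem{MMR} V. Maltcev, J. D. Mitchell and N. Ru\v{s}kuc,
{\em The Bergman property for semigroups},
J. London Math. Soc. (2) {\bf 80} (2009), 212--232.

\bibitem{M} B. D. Miller,
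{\em Full groups, classification, and equivalence relations},
Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem{RR} \'E. Ricard and C. Rosendal,
{\em On the algebraic structure of the unitary group},
Collect. Math. {\bf 58} (2007), 181--192.

\bibitem{Sch} F. M. Schneider,
{\em On unit groups of purely infinite rings},
preprint, 2026, arXiv:2610.29712.

\end{thebibliography}

\end{document}
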